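# Local solutions of rate-independent mixed-mode delamination without gradient regularisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasistatic delamination with interfacial damage and plastic slip is considered. Roubíček, Panagiotopoulos and Mantič proved that a semi-implicit scheme converges to local solutions if the stored energy contains the gradient of the slip. Here this gradient is omitted, as it was in their computations. For all data, the scheme is shown to converge to a local solution in which each interface point carries a family of parallel bonds. For a generic continuous fracture toughness and every loading, it converges strongly to a local solution in the original sense. An example with constant coefficients and isotropic bodies shows that the latter conclusion can fail. It is also proved that local solutions conserve energy and obey the integrated maximum-dissipation principle away from jumps of the damage. Without the gradient, this last result uses a bound on the back-stress.

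## 1. Introduction

An adhesive joint usually needs more energy to fail by shearing (Mode II) than by opening (Mode I). The model of [10, 11] describes this by two internal variables on the interface, a damage parameter $\zeta$ and a plastic slip $\pi$. Its stored energy is not convex, and globally minimising solutions tend to rupture too early [14]. This motivates the wider concept of *local solutions* [6, 13].

Roubíček, Panagiotopoulos and Mantič [12, Propositions 2 and 3] proved that a fractional-step discretisation converges, along subsequences, to local solutions. Their result leaves two questions open.

The first concerns the term $\frac12\kappa_G|\nabla_S\pi|^2$ in the energy. The proof needs $\kappa_G>0$, whereas the simulations in [12] use $\kappa_G=0$. The other analyses of this model known to us also need a gradient of one internal variable; see [8, Sect. 3].

The second question is whether the limits are driven by stress. Only an energy inequality is obtained in [12]. The integrated maximum-dissipation principle of [9] is justified there on intervals where the solution is absolutely continuous with sufficiently regular derivatives. Otherwise it is checked numerically.

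The goal of this article is to answer both questions. Section 2 recalls the model. In Section 3 we prove that, for $\kappa_G>0$, *every* local solution loses energy only at jumps of $\zeta$ and obeys the maximum-dissipation principle on jump-free intervals. The same holds for $\kappa_G=0$ under a bound on the back-stress.

In Section 4 we prove, for $\kappa_G=0$ and all data, convergence to *fibred* local solutions. No relation between time step and mesh size is needed. In Section 5 we show that the limits are local solutions in the sense of [12] for a dense $G_\delta$ set of toughness functions, which does not depend on the loading. For any other toughness, the only possible obstruction is partial debonding in the limit. Section 6 shows that this obstruction does occur. Thus the convergence theorem of [12] extends to $\kappa_G=0$ generically, but not universally.

Fibred solutions are Young measures in parametrised form, as in [3]. Young measures were used for cohesive interfaces in [1, 2]. Oscillations caused by non-transversal contact with a threshold are known for relay hysteresis [4]. We also use Kolmogorov's chaining argument and two classical estimates for sweeping processes [7]. Our main observation is that the discrete displacements have bounded quadratic variation in $H^1$. Since their traces lie in $L^4$, this makes the entire loading history of the interface compact, including the steps taken during a rupture.

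## 2. Quasistatic mixed-mode delamination model

Let $\Omega_1,\Omega_2\subset\mathbb R^d$, $d\in\{2,3\}$, be disjoint bounded Lipschitz domains. Their contact boundary $\Gamma=\partial\Omega_1\cap\partial\Omega_2$ is a $(d-1)$-dimensional Lipschitz manifold. The Dirichlet boundary $\Gamma_D$ lies away from $\Gamma$ and meets each $\partial\Omega_i$ in positive measure.

As in [12], we subtract an extension of the Dirichlet datum that vanishes on $\Gamma$, and collect all loads in a functional $f(t)$, $t\in I=[0,T]$. Put
$$V=\{u\in H^1(\Omega_1\cup\Omega_2;\mathbb R^d):\ u=0\text{ on }\Gamma_D\},\qquad \|u\|^2=\int\mathbb Ce(u){:}e(u)\,dx .$$
The jump of $u$ across $\Gamma$ is written in an orthonormal frame as $w=[u]=(w_N,w_T)\in\mathbb R\times\mathbb R^{d-1}$. The Signorini cone is $\mathcal K=\{u\in V:\ w_N\ge0\}$. By Korn's inequality and the trace theorem,
$$u\mapsto[u]\ \text{ is bounded from $V$ to }L^4(\Gamma)\text{ and compact from $V$ to }L^2(\Gamma).\tag{2.1}$$
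We write $\|\cdot\|_p$ for $L^p$-norms on the interface.

The elastic energy and the traction of the intact adhesive are
$$g(w,\pi)=\tfrac{\kappa_N}2w_N^2+\tfrac{\kappa_T}2|w_T-\pi|^2,\qquad \Sigma(w,\pi)=\big(\kappa_Nw_N,\ \kappa_T(w_T-\pi)\big).$$
Let $H=H^1(\Gamma;\mathbb R^{d-1})$ if $\kappa_G>0$, and $H=L^2(\Gamma;\mathbb R^{d-1})$ if $\kappa_G=0$. For $u\in\mathcal K$, $0\le\zeta\le1$ and $\pi\in H$, the stored energy is
$$\mathcal E(t,u,\zeta,\pi)=\tfrac12\|u\|^2-\langle f(t),u\rangle+\int_\Gamma\Big(\zeta g([u],\pi)+\tfrac{\kappa_H}2|\pi|^2+\tfrac{\kappa_G}2|\nabla_S\pi|^2\Big)dS .$$
It is $+\infty$ otherwise. The dissipation potentials are $\mathcal R_0(\dot\zeta)=\int_\Gamma a|\dot\zeta|\,dS$, subject to $\dot\zeta\le0$, and $\mathcal R_1(\dot\pi)=\int_\Gamma\sigma|\dot\pi|\,dS$. Here $a$ is the Mode I toughness and $\sigma$ is the yield stress.

Throughout, $\mathbb C$ is bounded, symmetric and uniformly positive definite, and
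$$\begin{gathered}\kappa_H,\sigma>0,\qquad\kappa_N,\kappa_T,\kappa_G\ge0,\qquad a\in L^\infty(\Gamma),\quad\operatorname{ess\,inf}a>0,\\ f\in W^{1,1}(I;V^*),\qquad u_0\in\mathcal K,\quad0\le\zeta_0\le1,\quad\pi_0\in H .\end{gathered}$$
This includes the data of [12], where $a$ is constant.

## 3. Local solutions and their energy balance

Let $\operatorname{Diss}(t_1,t_2)$ be the sum of $\mathcal R_0(\zeta(t_2)-\zeta(t_1))$ and the $\mathcal R_1$-variation $\operatorname{Diss}_{\mathcal R_1}(\pi;[t_1,t_2])$.

**Definition 1 (Local solutions, [12]).** Let $q=(u,\zeta,\pi):I\to\mathcal K\times L^1(\Gamma;[0,1])\times H$ be bounded and measurable, with $\zeta$ nonincreasing and $q(0)=(u_0,\zeta_0,\pi_0)$. We call $q$ an *(ordinary) local solution* if there is a countable set $J\ni0$ such that:

- **(a)** for $t\notin J$, $u(t)$ minimises $\mathcal E(t,\cdot,\zeta(t),\pi(t))$;
- **(b)** for $t>0$, $g([u(t)],\pi(t))\le a$ a.e. on $\{\zeta(t)>0\}$;
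- **(c)** for $t\notin J$, $\pi(t)$ minimises $\mathcal E(t,u(t),\zeta(t),\cdot)+\mathcal R_1(\cdot-\pi(t))$;
- **(d)** for all $t_1\le t_2$,
$$\mathcal E(t_2,q(t_2))+\operatorname{Diss}(t_1,t_2)\le\mathcal E(t_1,q(t_1))-\int_{t_1}^{t_2}\langle\dot f,u\rangle\,dt .$$

Condition (b) is the pointwise form of semistability in $\zeta$. At $t=0$ it would only be a condition on the data. Condition (c) says that the driving force $\mathfrak f=-\partial_\pi\mathcal E$ satisfies $\langle\mathfrak f,\cdot\rangle\le\mathcal R_1$. For $\kappa_G=0$ this reads $|\zeta\Sigma_T-\kappa_H\pi|\le\sigma$ a.e.

**Definition 2 (Fibred local solutions).** Let $\kappa_G=0$ and $X=\Gamma\times(0,1)$. A *fibred local solution* is defined in the same way, except that $\zeta$ and $\pi$ are functions of $(x,y)\in X$ and all interface integrals are taken over $X$. The functions $[u]$, $a$, $\zeta_0$, $\pi_0$ depend only on $x$.

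The variable $y$ labels parallel bonds with a common displacement jump. Ordinary solutions are the fibred ones that do not depend on $y$.

By (d), the *energy defect*
$$D(t)=\mathcal E(0,q(0))-\int_0^t\langle\dot f,u\rangle\,ds-\mathcal E(t,q(t))-\operatorname{Diss}(0,t)$$
is nondecreasing. By (b), the function $\mathfrak g=-\min\{g([u],\pi),a\}$ belongs to $-\partial_\zeta\mathcal E$ for $t>0$.

**Proposition 1 (Energy balance and maximum dissipation).** *Let $q$ be an ordinary or fibred local solution. If $\kappa_G=0$, assume that*
$$\kappa_H|\pi(t)|\le\sigma\quad\text{a.e. on }\{\zeta(t)>0\},\text{ for all }t.\tag{3.1}$$
*Let $J_\zeta$ consist of $0$ and the discontinuity points of $\zeta:I\to L^1$.*

*(i) The pair $(u,\pi)$ is strongly continuous outside $J_\zeta$, and the measure $dD$ is concentrated on $J_\zeta$. Thus (d) becomes an equality once the jumps of $D$ are added to its left-hand side.*

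*(ii) On every interval $[r,s]$ disjoint from $J_\zeta$,*
$$\int_r^s\mathfrak f\,d\pi=\operatorname{Diss}_{\mathcal R_1}(\pi;[r,s]),\qquad\int_r^s\mathfrak g\,d\zeta=\mathcal R_0(\zeta(s)-\zeta(r)).$$
*The integrals exist as limits of Riemann–Stieltjes sums with arbitrary tags, and equal the lower integrals used in [12, Remark 2].*

*Proof.* Take $t_1\notin J$ and $t_2>t_1$. Subscripts $1,2$ denote values at these times, and $\delta$ denotes the increment. Put $z=\zeta_1-\zeta_2\ge0$ and
$$\begin{aligned}Q=Q(t_1,t_2)&=\tfrac12\|\delta u\|^2+\tfrac{\kappa_H}2\|\delta\pi\|_2^2+\tfrac{\kappa_G}2\|\nabla_S\delta\pi\|_2^2,&\quad W&=\int_{t_1}^{t_2}\langle\dot f,u_2-u\rangle\,dt,\\ A_1&=\mathcal R_1(\delta\pi)-\langle\mathfrak f_1,\delta\pi\rangle\ge0,&A_0&=\int z(a-g_1)\ge0 .\end{aligned}$$
Write $\mathcal E(t_1,q_2)=\mathcal E(t_1,u_2,\zeta_1,\pi_2)-\int zg_2$, and expand the quadratic functional $\mathcal E(t_1,\cdot,\zeta_1,\cdot)$ about $(u_1,\pi_1)$. By (a), the term linear in $\delta u$ is nonnegative. Hence
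$$\delta D+A_1+Q+\int\zeta_1\,g(\delta w,\delta\pi)+\int z(a-g_2)\le W.\tag{3.2}$$
This inequality does not use (3.1). Now $g_2=g_1+\Sigma_1\cdot\delta w-\Sigma_{1,T}\cdot\delta\pi+g(\delta w,\delta\pi)$ and $z\le\zeta_1$. Therefore
$$\delta D+A_0+A_1+Q\le W+\int z\,\Sigma_1\cdot\delta w-\int z\,\Sigma_{1,T}\cdot\delta\pi .\tag{3.3}$$

By (b), $|\Sigma_1|\le C$ on $\{z>0\}$. So, by (2.1), the first integral in (3.3) is at most
$$C\|z\|_{4/3}\|\delta w\|_4\le C\|z\|_1^{3/4}Q^{1/2}.$$
If $\kappa_G>0$, the second integral obeys the same bound, because $H^1(\Gamma)\subset L^4(\Gamma)$. If $\kappa_G=0$, we use instead
$$A_1+\int z\,\Sigma_{1,T}\cdot\delta\pi=\int\Big(\sigma|\delta\pi|-(\zeta_2\Sigma_{1,T}-\kappa_H\pi_1)\cdot\delta\pi\Big)\ge0 .$$
Indeed, $\zeta_2\Sigma_{1,T}-\kappa_H\pi_1$ equals $\mathfrak f_1$ where $\zeta_1=0$. Elsewhere it is a convex combination of $\mathfrak f_1$ and $-\kappa_H\pi_1$. Its length is thus at most $\sigma$, by (c) and (3.1).

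In both cases Young's inequality gives $\delta D+\frac12Q\le W+C\|z\|_1^{3/2}$. Let
$$\lambda(t)=\|\zeta_0-\zeta(t)\|_1+\int_0^t\|\dot f\|_{V^*}\,ds .$$
Since $u$ is bounded, we first obtain $Q(t_1,t)\le C\,\delta\lambda$ for all $t\in[t_1,t_2]$. This yields $|W|\le C(\delta\lambda)^{3/2}$, and so
$$D(t_2)-D(t_1)+\tfrac12Q(t_1,t_2)\le C\big(\lambda(t_2)-\lambda(t_1)\big)^{3/2}.\tag{3.4}$$

In particular, $u$, $\pi$ and $D$ are continuous outside $J_\zeta$. Let $K\subset I\setminus J_\zeta$ be compact and $\varepsilon>0$. Cover $K$ by finitely many relatively open intervals with left endpoints outside $J$ and with $\delta\lambda\le\varepsilon$, no point lying in more than two of them. Then (3.4) gives $dD(K)\le2C\sqrt\varepsilon\,\lambda(T)$. This proves (i).

For (ii), note that (a), (c) and (3.4) extend by continuity to all times in $[r,s]$. Thus (3.3) is available there too. For a partition $r=t_0<\dots<t_N=s$, put
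$$z_j=\zeta(t_{j-1})-\zeta(t_j),\qquad Q_j=\sup_{t_{j-1}\le t\le t_j}Q(t_{j-1},t).$$
We have $\sum_j\|z_j\|_2^2\le|\Gamma|$. As the partition is refined, $\sum_jQ_j\to0$ by (3.4), and likewise $\sum_j|W_j|\to0$. By (3.3) and the Cauchy–Schwarz inequality,
$$\sum_j(A_{0,j}+A_{1,j})\le\sum_j\big(W_j+C\|z_j\|_2Q_j^{1/2}\big)\to0 .$$
Since $\pi$ is continuous, this proves the assertion for left tags.

The function $\min\{g,a\}$ is globally Lipschitz in $(w,\pi)$, and $\Sigma(t_{j-1})$ is bounded on $\{z_j>0\}$. Hence, for $t\in[t_{j-1},t_j]$,
$$\|\mathfrak g(t)-\mathfrak g(t_{j-1})\|_2\le CQ_j^{1/2},\qquad\|\mathfrak f(t)-\mathfrak f(t_{j-1})\|_{H^*}\le C\big(Q_j^{1/2}+\|z_j\|_2\big).$$
Changing the tags therefore changes the sums by at most $C\sum_j(Q_j+\|z_j\|_2Q_j^{1/2})$, which tends to zero. Finally, no Riemann sum exceeds the corresponding dissipation, so the lower integrals have the same values. $\square$

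## 4. Semi-implicit discretisation, its stability and convergence

From now on $\kappa_G=0$. A sequence of discretisations consists of:

- time steps $\tau_n\to0$ with $T/\tau_n\in\mathbb N$;
- closed convex cones $\mathcal K_n\subset\mathcal K$ such that every element of $\mathcal K$ is a strong limit of elements of $\mathcal K_n$;
- operators $\Pi_n$, which are either the identity or the averaging over finite partitions of $\Gamma$ whose diameters tend to zero.

This covers the pure time discretisation. It also covers conforming finite elements for $u$ combined with elementwise constant $\zeta$ and $\pi$. We often omit the index $n$.

Start from $\zeta^0=\Pi\zeta_0$, $\pi^0=\Pi\pi_0$ and $u_n^0\in\mathcal K_n$ with $u^0_n\to u_0$. Following [12], let
$$(u^k,\pi^k)\ \text{ minimise }\ \mathcal E(k\tau,u,\zeta^{k-1},\pi)+\mathcal R_1(\pi-\pi^{k-1})\ \text{ over }u\in\mathcal K_n,\ \pi=\Pi\pi.\tag{4.1}$$
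The minimiser exists and is unique, by uniform convexity. Put $w^k=[u^k]$. Minimising next over $\zeta=\Pi\zeta$ gives
$$\zeta^k=\zeta^{k-1}\ \text{ where }\Pi g(w^k,\pi^k)<\Pi a,\qquad\zeta^k=0\ \text{ where }\Pi g(w^k,\pi^k)>\Pi a.\tag{4.2}$$
Where equality holds, we allow either of these two values, but no intermediate one.

The optimality condition for $\pi^k$ is the pointwise projection
$$\pi^k=\operatorname{Proj}_{B(\zeta^{k-1},\,\Pi w_T^k)}\pi^{k-1},\qquad B(\zeta,v)=\{\pi:\ |\zeta\kappa_T(v-\pi)-\kappa_H\pi|\le\sigma\}.\tag{4.3}$$
The set $B(\zeta,v)$ is the ball with centre $\zeta\kappa_Tv/(\zeta\kappa_T+\kappa_H)$ and radius $\sigma/(\zeta\kappa_T+\kappa_H)$. We will also use the identity
$$\Pi g(w,\pi)=g(\Pi w,\pi)+\Pi g(w-\Pi w,0)\qquad\text{for }\pi=\Pi\pi.\tag{4.4}$$

**Proposition 2 (Stability).** *Let $E_k=\mathcal E(k\tau,u^k,\zeta^k,\pi^k)$. Then*
$$E_k+\mathcal R_0(\zeta^k-\zeta^{k-1})+\mathcal R_1(\pi^k-\pi^{k-1})\le E_{k-1}-\int_{(k-1)\tau}^{k\tau}\langle\dot f,u^{k-1}\rangle\,dt.\tag{4.5}$$
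*There is an integer $L$, independent of $n$, which bounds $\|u^k\|$, $\|\pi^k\|_4$ for $k\ge1$, and $\sum_k\|\pi^k-\pi^{k-1}\|_1$. Moreover, there are numbers $0=s_0\le s_1\le\dots<L$ with*
$$\|u^k-u^j\|^2\le s_k-s_j\qquad\text{for }j<k.\tag{4.6}$$

*Proof.* As in [12], (4.5) follows by comparing each of the two minimisers with the preceding state and adding. Summation gives
$$\max_k\|u^k\|^2\le C\big(1+\max_k\|u^k\|\big).$$
Hence $u^k$, $E_k$ and the total dissipation are bounded. By (4.3), $|\pi^k|\le|\Pi w^k_T|+\sigma/\kappa_H$, which gives the $L^4$-bound.

For $j<k$, test (4.1) with $(u^j,\pi^j)$. Uniform convexity and the triangle inequality give
$$\tfrac12\|u^k-u^j\|^2\le\mathcal E(k\tau,u^j,\zeta^{k-1},\pi^j)-\mathcal E(k\tau,u^k,\zeta^{k-1},\pi^k)+\mathcal R_1(\pi^k-\pi^j).$$
The energy is nondecreasing in $\zeta$, and $\zeta^k\le\zeta^{k-1}\le\zeta^j$. Thus (4.6) holds with
$$s_k=2\Big(E_0-E_k+\max_i\|u^i\|\int_0^{k\tau}\|\dot f\|_{V^*}dt+\sum_{i\le k}\mathcal R_1(\pi^i-\pi^{i-1})\Big).$$
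These numbers are bounded, and they are nondecreasing by (4.6). $\square$

Let $(u_n,\zeta_n,\pi_n)(t)=(u^k,\zeta^k,\pi^k)$ for $k=\lceil t/\tau_n\rceil$. We say that functions $Y_n$ on $\Gamma$ *generate* a function $Y$ on $X$ if
$$\int_\Gamma\Phi(b_n,Y_n)\,dS\to\int_X\Phi(b,Y)\,dS\,dy\tag{4.7}$$
whenever $\Phi$ is continuous, the vector-valued functions $b_n$ converge to $b$ in measure on $\Gamma$, and the integrands are uniformly integrable.

Every tight sequence with values in a Polish space has a subsequence generating some $Y$. This is the compactness theorem for Young measures, with each probability measure represented as an image of Lebesgue measure on $(0,1)$. By (4.7), any closed pointwise constraint on $(b_n,Y_n)$ is inherited by $(b,Y)$.

**Proposition 3 (Unconditional convergence).** *There are a subsequence and a fibred local solution $(u,\zeta,\pi)$ such that $u_n(t)\to u(t)$ in $V$ for every $t\in I$, and $(\zeta_n(t_i),\pi_n(t_i))_i$ generates $(\zeta(t_i),\pi(t_i))_i$ for every finite family of times. If, in addition,*
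$$\kappa_H|\pi_0|\le\sigma\quad\text{and}\quad\kappa_T\|a\|_\infty\le\begin{cases}2\sigma^2&(d=2),\\ \sigma^2&(d=3),\end{cases}\tag{4.8}$$
*then (3.1) holds, so that Proposition 1 applies.*

For $d=2$, the second condition in (4.8) follows from the modelling condition $\frac12\kappa_Ta<\sigma^2\le2\kappa_Ta$ of [12].

*Proof.* **Selection.** By Proposition 2, there are uniformly bounded nondecreasing functions $\mu_n$ with
$$\|u_n(t)-u_n(t')\|^2+\|\zeta_n(t)-\zeta_n(t')\|_1+\|\pi_n(t)-\pi_n(t')\|_1\le|\mu_n(t)-\mu_n(t')|.\tag{4.9}$$
By Helly's theorem we may assume $\mu_n\to\mu$ pointwise. Let $J$ consist of $0$ and the discontinuity points of $\mu$. Let $I_0\supset J$ be countable and dense in $I$.

For $v\in\mathcal K_n$, (4.1) gives
$$(u^k,v-u^k)_V\ge\langle f(k\tau),v-u^k\rangle-\int_\Gamma\zeta^{k-1}\Sigma(w^k,\pi^k)\cdot[v-u^k]\,dS.\tag{4.10}$$
Suppose that $t>0$ and $u_n(t)\rightharpoonup\tilde u$ along a subsequence. Choose $v_n\in\mathcal K_n$ with $v_n\to\tilde u$. By (2.1), the right-hand side of (4.10) tends to zero. So $\limsup\|u_n(t)\|\le\|\tilde u\|$, and the convergence is strong. A diagonal argument now gives $u_n(t)\to u(t)$ for all $t\in I_0$.

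The family $(\zeta_n(t),\pi_n(t))_{t\in I_0}$ is tight in a countable product of Euclidean spaces. A further subsequence therefore generates some $(\zeta(t),\pi(t))_{t\in I_0}$. The limits satisfy (4.9) with $\mu$ in place of $\mu_n$, so they extend by continuity to $I\setminus I_0$. By (4.9), the asserted convergences hold at these times as well.

**Limit passage.** For $t\notin J$, (4.9) gives
$$\zeta_n(t-\tau_n)-\zeta_n(t)\to0\ \text{ in }L^1,\qquad u_n(t-\tau_n)\to u(t)\ \text{ in }V.$$
Also $\Pi_n[u_n(t)]\to[u(t)]$ and $\Pi_na\to a$ in $L^2$. By (4.7), condition (a) then follows from (4.10), and (c) follows from (4.3). By (4.2) and (4.4),
$$\zeta^k\big(g(\Pi w^k,\pi^k)-\Pi a\big)\le0,\tag{4.11}$$
which gives (b).

The energies converge at each time. For $t>0$ this follows from (4.7) and the $L^4$-bounds, and for $t=0$ from the strong convergence of the initial data. By (4.7), the dissipation sums over any fixed partition converge, so the dissipation is lower semicontinuous. The work converges by dominated convergence. Hence (4.5) yields (d).

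**Back-stress.** Assume (4.8). We show by induction that $\kappa_H|\pi^k|\le\sigma$ on $\{\zeta^k>0\}$. Consider a point of this set at which $\pi^k\ne\pi^{k-1}$, and let $\theta$ be the unit vector along $\pi^k-\pi^{k-1}$. By (4.3) and (4.11),
$$|\kappa_H\pi^k+\sigma\theta|^2=|\zeta^{k-1}\kappa_T(\Pi w_T^k-\pi^k)|^2\le2\kappa_T\|a\|_\infty .$$
If $\pi^k\cdot\theta\le0$, then $|\pi^k|\le|\pi^{k-1}|$. Otherwise the left-hand side equals $(\kappa_H|\pi^k|+\sigma)^2$ for $d=2$, and is at least $\kappa_H^2|\pi^k|^2+\sigma^2$ for $d=3$. In each case the claim follows. The constraint $\zeta^k(\kappa_H|\pi^k|-\sigma)\le0$ is closed, so it passes to the limit. $\square$

## 5. Convergence towards ordinary local solutions

Call $u^1,\dots,u^N\in V$ an *$L$-chain* if $\|u^k\|\le L$ and (4.6) holds for some $0\le s_1\le\dots\le s_N<L$. The length $N$ is arbitrary.

For $m\ge0$, group the indices according to which interval $[iL2^{-m},(i+1)L2^{-m})$ contains $s_k$. This gives at most $2^m$ blocks of consecutive indices, called *$m$-blocks*. Let $k(m)$ be the first index of the $m$-block containing $k$.

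**Lemma 1 (Maximal inequality).** *For every $L$-chain,*
$$\Big\|\max_k|w^k-w^{k(m)}|\Big\|_4\le C\sqrt L\,2^{-m/4}.$$

*Proof.* As $k$ varies, $w^{k(l+1)}-w^{k(l)}$ runs through at most $2^{l+1}$ functions. By (2.1) and (4.6), each has $L^4$-norm at most $C(L2^{-l})^{1/2}$. Their pointwise maximum in modulus therefore has $L^4$-norm at most $C2^{(l+1)/4}(L2^{-l})^{1/2}$. For large $l$ we have $s_{k(l)}=s_k$, and hence $w^{k(l)}=w^k$. Summation over $l\ge m$ finishes the proof. $\square$

To a chain we associate the slip of a bond that never breaks, together with its largest elastic energy so far:
$$p^0=\Pi\pi_0,\qquad p^k=\operatorname{Proj}_{B(\Pi\zeta_0,\,\Pi w_T^k)}p^{k-1},\qquad M^k=\max_{1\le j\le k}\Pi g(w^j,p^j).$$
Let $\hat p^k,\hat M^k$ be defined in the same way, but with $\Pi=\mathrm{Id}$ and with each $w^k$ replaced by $w^{k(m)}$. We write $L^0$ for the complete metric space of measurable functions on $\Gamma$ under convergence in measure.

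**Lemma 2 (Compactness of histories).** *Fix $L$.*

*(i) For each $m$, the functions $\hat p^k,\hat M^k$ of all $L$-chains lie in one compact subset of $L^0$.*

*(ii) For $\Pi=\Pi_n$, the function $\max_k(|p^k-\hat p^k|+|M^k-\hat M^k|)$ tends to zero in measure as $m,n\to\infty$, uniformly over all $L$-chains.*

*Proof.* Repeated projection onto the same ball has no effect, so $\hat p^k$ and $\hat M^k$ are constant on each $m$-block. Each of them is thus one of finitely many continuous functions of $\zeta_0(x)$, $\pi_0(x)$ and at most $2^m$ values $w^j(x)$. By (2.1), the $w^j$ range over a compact subset of $L^2$. This proves (i).

For (ii), Lemma 1 and the positivity of $\Pi_n$ give, for every $l$,
$$\Big\|\max_k|\Pi_nw^k-w^k|\Big\|_2\le C\sqrt L\,2^{-l/4}+2^l\sup_{\|u\|\le L}\big\|\Pi_n[u]-[u]\big\|_2.\tag{5.1}$$
By (2.1), the supremum tends to zero. So the left-hand side tends to zero uniformly over $L$-chains. Lemma 1 with $m=0$ also bounds $\max_k|w^k|$ in $L^4$.

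Let $\eta(x)$ be the maximum over $k$ of the Hausdorff distance between the balls defining $p^k(x)$ and $\hat p^k(x)$. By Lemma 1, (5.1) and $\Pi_n\zeta_0\to\zeta_0$, we have $\eta\to0$ in measure, uniformly over $L$-chains.

We now use the projection inequality
$$(p^k-p^{k-1})\cdot(v-p^k)\ge0\quad\text{for all $v$ in the $k$-th ball}.\tag{5.2}$$
Choose $v$ within distance $\eta$ of $\hat p^k$, do the same with the roles exchanged, add, and sum over $k$. With $\operatorname{Var}p=\sum_k|p^k-p^{k-1}|$, this gives
$$\max_k|p^k-\hat p^k|^2\le|\Pi\pi_0-\pi_0|^2+2\eta\,(\operatorname{Var}p+\operatorname{Var}\hat p).\tag{5.3}$$

It remains to bound the variations in measure. At a given point, the balls defining $p$ have a common radius $\varrho\in[\sigma/(\kappa_T+\kappa_H),\sigma/\kappa_H]$. Suppose their centres $c^j,\dots,c^{j'}$ lie within $\varrho/2$ of $c^j$. For $j<k\le j'$, take $v=c^j-\frac\varrho2\theta$ in (5.2), where $\theta$ is the unit vector along $p^k-p^{k-1}$. Then
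$$\varrho\,|p^k-p^{k-1}|\le|p^{k-1}-c^j|^2-|p^k-c^j|^2 .$$
So the variation from $j$ to $j'$ is at most $\varrho$.

Given $\varepsilon>0$, Lemma 1 provides $l=l(\varepsilon,L)$ such that this applies to every $l$-block, outside a set of measure $\varepsilon$. Outside that set,
$$\operatorname{Var}p\le C2^l\Big(1+|\Pi\pi_0|+\Pi\max_k|w^k|\Big).$$
The same argument applies to $\hat p$ for $m\ge l$. Hence (5.3) proves the assertion for $p^k$. The assertion for $M^k$ follows from it by Lemma 1, (4.4) and (5.1). $\square$

Let $\mathfrak M_L$ be the closure in $L^0$ of all functions $M^k$ formed from $L$-chains with $\Pi=\mathrm{Id}$. Lemma 2 has two consequences:

- The set $\mathfrak M_L$ is compact. By its definition, it does not depend on $a$, on $f$, or on the discretisation.
- For the discrete solutions and any indices $k_n\ge1$, the sequence $(p_n^{k_n},M_n^{k_n})$ is relatively compact in $L^0$. All limit points of $M_n^{k_n}$ belong to $\mathfrak M_L$.

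The discrete solution can be recovered from $p$ and the rupture index. Where $\zeta^0>0$, let $\beta(x)$ be the first $k$ with $\zeta^k(x)=0$. Where $\zeta^0=0$, let it be the first $k\geq1$ with $M^k>\Pi a$. Put $\beta=\infty$ if there is no such $k$. Let $P_0$ be the projection onto $\{|\pi|\le\sigma/\kappa_H\}$. Then (4.2) and (4.3) give
$$\begin{gathered}\zeta^k=\zeta^0\,\mathbf 1_{\{\beta>k\}},\qquad\pi^k=\mathbf 1_{\{\beta\ge k\}}\,p^k+\mathbf 1_{\{\beta<k\}}\,P_0p^\beta,\\ \{M^k>\Pi a\}\subset\{\beta\le k\}\subset\{M^k\ge\Pi a\}.\end{gathered}\tag{5.4}$$

**Proposition 4 (Strong convergence for generic toughness).** *The set*
$$\mathcal A=\big\{a\in C(\Gamma):\ |\{a=M\}|=0\ \text{ for all }L\in\mathbb N\text{ and }M\in\mathfrak M_L\big\}$$
*is a dense $G_\delta$ subset of $C(\Gamma)$. Let $a\in\mathcal A$ be positive. Then, for every loading and every sequence of discretisations, each limit in Proposition 3 is an ordinary local solution, and*
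$$(u_n(t),\zeta_n(t),\pi_n(t))\to(u(t),\zeta(t),\pi(t))\quad\text{strongly in }V\times L^2\times L^2,\text{ for all }t\in I .$$

*Proof.* **Convergence.** Take any indices $k_n\geq1$. Along a subsequence, $M_n^{k_n}\to M\in\mathfrak M_L$. Since $M\ne a$ a.e., (5.4) gives $\mathbf 1_{\{\beta_n\le k_n\}}\to\mathbf 1_{\{M>a\}}$ in measure. Thus every sequence of such indicators is relatively compact in $L^0$. In particular, so is $\zeta_n(t)$.

In the formula (5.4) for $\pi^k$, replace $p$ by $\hat p$. By Lemma 2(ii), the error is small in measure for large $m$ and $n$. The new expression is
$$\mathbf 1_{\{\beta\ge k\}}\,\hat p^k+\sum_{G}\mathbf 1_{\{\beta\in G,\ \beta<k\}}\,P_0\hat p^{\,\min G},$$
where $G$ runs over the at most $2^m$ $m$-blocks. Each indicator here is a difference of constants or indicators of the kind just treated. By Lemma 2(i), the expression is therefore relatively compact for fixed $m$. Hence $\pi_n(t)$ is relatively compact in $L^0$.

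Now let $b$ be a limit point in measure of $Y_n=(\zeta_n(t),\pi_n(t))$. Use (4.7) with $b_n=Y_n$ and $\Phi(b,Y)=\min\{1,|b-Y|\}$. This shows $(\zeta(t),\pi(t))=b$. So the limit is independent of $y$, and the whole sequence $Y_n$ converges in measure. The $L^4$-bound gives convergence in $L^2$ for $t>0$, and the case $t=0$ is clear.

**Genericity.** The complement of $\mathcal A$ is the union of the sets
$$F_{L,l}=\{a\in C(\Gamma):\ |\{a=M\}|\ge1/l\text{ for some }M\in\mathfrak M_L\},\qquad L,l\in\mathbb N .$$
These sets are closed. Indeed, let $a_i\in F_{L,l}$ converge to $a$. By compactness, we may assume that the corresponding $M_i$ converge to some $M\in\mathfrak M_L$. Then $|\{|a-M|\le\varepsilon\}|\ge1/l$ for every $\varepsilon>0$, so $a\in F_{L,l}$.

To see that $F_{L,l}$ has empty interior, choose a unit vector $\ell$ that is normal to $\Gamma$ only on a null set. By the coarea formula, the image of $dS$ under $x\mapsto\ell\cdot x$ is absolutely continuous. By the Riemann–Lebesgue lemma, the functions $\phi_j(x)=\cos(j\,\ell\cdot x)$ therefore generate a function $\phi(y)$ with the arcsine distribution, which has no atoms.

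Suppose that $\varepsilon>0$ and $a+\varepsilon\phi_j\in F_{L,l}$ for all $j$. By compactness and (4.7), there is $M\in\mathfrak M_L$ with $a(x)+\varepsilon\phi(y)=M(x)$ on a subset of $X$ of measure at least $1/l$. This contradicts Fubini's theorem. Baire's theorem completes the proof. $\square$

For an arbitrary toughness, in particular a constant one, there is a criterion involving only the limit damage. Bars denote averages over $y$. Thus $\bar\zeta(t)$ and $\bar\pi(t)$ are the weak limits of $\zeta_n(t)$ and $\pi_n(t)$.

**Proposition 5 (Structure of the limit).** *Let $(u,\zeta,\pi)$ be a limit from Proposition 3. For every $t$ there is a function $p(t)$ on $\Gamma$ such that, a.e. on $X$, either $\zeta(t)=0$ or $(\zeta(t),\pi(t))=(\zeta_0,p(t))$.*

*Suppose that $\bar\zeta(t,x)\in\{0,\zeta_0(x)\}$ for all $t$ and a.e. $x$. Then $(u,\bar\zeta,\bar\pi)$ is an ordinary local solution, once its values at the countably many times in $J\setminus\{0\}$ are replaced by left limits.*

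*Proof.* For fixed $t$, a subsequence of $p_n^{\lceil t/\tau_n\rceil}$ converges in measure to some $p(t)$. The first assertion follows by passing to the limit in
$$\zeta^k(\zeta^0-\zeta^k)=0,\qquad\zeta^k(\pi^k-p^k)=0 .$$
We also have
$$\pi(t_2)=P_0\pi(t_1)\quad\text{on }\{\zeta(t_1)=0\},\text{ for }t_1<t_2.\tag{5.5}$$
Where $\zeta_0>0$, this follows from the identity $(\zeta^0-\zeta^j)(\pi^k-P_0\pi^j)=0$ for $j<k$. Where $\zeta_0=0$, we have $\hat p^k=P_0\pi_0$ for $k\ge1$. There Lemma 2 and (5.4) give $\pi(t)=P_0\pi_0$ for all $t>0$.

Under the additional hypothesis, $\zeta$ is independent of $y$. By (4.9) and the $L^4$-bound, left limits exist in $V\times L^2\times L^2$. Substituting them on $J\setminus\{0\}$ preserves (a)–(d). By (c) and (5.5), the slip then stays constant after any positive time at which $\zeta=0$. For times in $J$, this follows by approximation from the left, because $\zeta$ takes only two values.

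Let $v(t,x)$ be the variance of $\pi(t,x,\cdot)$. It vanishes at $t=0$ and wherever $\zeta(t)>0$, and it stays constant after rupture. So $\int_\Gamma v\,dS$ is nondecreasing in $t$. Averaging over $y$ lowers the energy by exactly $\frac{\kappa_H}2\int_\Gamma v\,dS$ and does not increase the dissipation. Hence (d) is preserved. Conditions (a) and (b) involve $\pi$ only on $\{\zeta>0\}$, where $\pi=\bar\pi$. Condition (c) is preserved by convexity. $\square$

## 6. An example with oscillating damage and slip

**Proposition 6 (Failure of convergence to ordinary local solutions).** *There are two rectangles of the same homogeneous isotropic material, constant interface parameters with $\kappa_G=0$ and $\frac12\kappa_Ta<\sigma^2\le2\kappa_Ta$, and boundary loads Lipschitz in time, with the following property. Take $(u_0,\zeta_0,\pi_0)=(0,1,0)$, $T=1$, $\tau_n=4^{-n}$ and no spatial discretisation. Then:*

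*(i) the discrete solution is unique for large $n$;*

*(ii) for $t>1/3$, no subsequence of $\pi_n(t)$ converges in measure;*

*(iii) if a subsequence of $(u_n,\zeta_n)$ converges weakly to $(u,\bar\zeta)$ at every time, then no slip $\pi$ makes $(u,\bar\zeta,\pi)$ an ordinary local solution.*

Take
$$\Omega_1=(0,5)\times(0,4),\qquad\Omega_2=(0,1)\times(-1,0),\qquad\Gamma=[0,1]\times\{0\}.$$
Let $\Gamma_D$ consist of the bottom side of $\Omega_2$ and the short segment $\gamma_\rho=[5-\rho,5]\times\{4\}$. The jump is the upper trace minus the lower one. Vectors on $\Gamma$ are written as (normal, tangential). Let $\mathbb C=\mathbb C_1/\varepsilon$, where $\mathbb C_1$ is any constant, isotropic, positive definite tensor.

The loading will break half of the bonds. The upper body then turns about $\gamma_\rho$, which shears and closes the interface. Part of the added shear is absorbed plastically, so the surviving bonds fall below the rupture threshold.

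Define the compliance $\mathcal S\phi=[u_\phi]$, where $u_\phi\in V$ solves
$$\int\mathbb C_1e(u_\phi){:}e(\psi)\,dx=\int_\Gamma\phi\cdot[\psi]\,dS\qquad\text{for all }\psi\in V.$$

**Lemma 3.** *The operator $\mathcal S$ is bounded on $L^\infty(\Gamma;\mathbb R^2)$ and maps weakly-$\ast$ convergent sequences to uniformly convergent ones. For small $\rho$, the function $v=\mathcal S(3,4)$ satisfies*
$$v_T\ge1\quad\text{and}\quad3v_N+2v_T\le-1\quad\text{on }\Gamma.$$

*Proof.* We use the following special case of the theorem of Herzog, Meyer and Wachsmuth [5]. On a rectangle whose Dirichlet part is a boundary segment, the elasticity operator is an isomorphism $W^{1,q}_D\to(W^{1,q'}_D)^*$ for some $q>2$. Since $W^{1,q}$ embeds compactly into the continuous functions, the first assertion follows.

Let $\phi=(3,4)$ and $U=u_\phi|_{\Omega_1}$, and put
$$E=\int_{\Omega_1}\mathbb C_1e(U){:}e(U)\,dx=\int_\Gamma\phi\cdot U\,dS .$$
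Let $r$ be the infinitesimal rotation with Cartesian components $(4-x_2,\ x_1-5)$. On $\Gamma$ we have $r_N=x_1-5$ and $r_T=4$. Hence
$$\int_\Gamma\phi\cdot r\,dS=\tfrac52,\qquad3r_N+2r_T\le-4 .$$
Cutting off $r$ within distance $2\rho$ of the corner $(5,4)$ gives a test function with elastic energy $O(\rho^2)$. Therefore $E\ge c\rho^{-2}$.

By Korn's inequality, there are $b\in\mathbb R^2$ and $\omega\in\mathbb R$ such that $Z=U-b-\omega r$ satisfies $\|Z\|_{H^1}\le CE^{1/2}$, with $C$ independent of $\rho$. On $\gamma_\rho$ we have $U=0$ and $|r|\le\rho$. The trace inequality thus gives
$$|b|\le\rho|\omega|+C\rho^{-1/2}E^{1/2}\le\rho|\omega|+C\rho^{1/2}E .$$
Moreover, $E=\frac52\omega+O(|b|+E^{1/2})$. It follows that $\omega/E\to2/5$ and $b/E\to0$ as $\rho\to0$.

Multiply $Z$ by a fixed cut-off that equals one near $\Gamma$ and vanishes near the top side of $\Omega_1$. The product solves a problem with a Dirichlet condition on that entire side. By the Sobolev embeddings in two dimensions, its right-hand side has norm at most $C(1+\|Z\|_{H^1})$ in $(W_D^{1,q'})^*$. So $|Z|\le C(1+E^{1/2})$ on $\Gamma$, uniformly in $\rho$.

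The contribution of $\Omega_2$ to $v$ does not depend on $\rho$. Hence $v/E\to\frac25r$ uniformly on $\Gamma$. Since $E\to\infty$, the lemma follows. $\square$

*Proof of Proposition 6.* Fix $\rho$ as in Lemma 3, and take
$$\kappa_N=\kappa_T=\kappa_H=1,\qquad\sigma=3,\qquad a=25/2 .$$
Below, the constants in $O(\cdot)$ refer to $L^\infty(\Gamma)$ and are independent of $\varepsilon$, $n$ and $k$.

**The loading.** The first multiple of $\tau_n$ beyond $1/3$ is $t_n=\frac13+\frac23\,4^{-n}$. Choose smooth functions $h_n$ with disjoint supports in $(1/3,1)$, such that $0\le h_n\le\varepsilon^2$ and $h_n(t_n)>0$. Put
$$w^\circ(t)=\min\{3t,1\}\,(3,5)+\Big(\sum_nh_n(t)\cos nx_1,\ 0\Big),\qquad\pi^\circ=\tfrac12(w^\circ_T-3)^+,\qquad\Sigma^\circ=\Sigma(w^\circ,\pi^\circ).$$
Let $u^\circ$ solve the Lamé system in each rectangle with the following Cauchy data on $\{x_2=0\}$. The displacement is $w^\circ$ from above and $0$ from below, and the traction is $\Sigma^\circ$ on both sides.

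For each Fourier mode this is a linear ordinary differential equation in $x_2$, so it has a global smooth solution. If the $h_n$ are chosen sufficiently small, $u^\circ$ is Lipschitz in time with values in $C^2$ of each closed rectangle. We take the boundary displacements and tractions of $u^\circ$ as the loads.

**The first rupture.** For $k\tau_n\le t_n$, the pair $(u^\circ,\pi^\circ)(k\tau_n)$ satisfies the optimality conditions of (4.1), up to the Dirichlet shift. Before $t_n$ we have $g<a$. At $t_n$,
$$\pi=1,\qquad g=\tfrac12\big((3+h_n(t_n)\cos nx_1)^2+16\big).$$
Hence the new damage is $\chi_n=\mathbf 1_{\{\cos nx_1<0\}}$, which converges weakly-$\ast$ to $1/2$.

**The later steps.** Let $C_1=8\|\mathcal S\|+1$ and let $\varepsilon$ be small. We prove by induction that $\zeta^k=\chi_n$ and $\|w^k-(3,5)\|_\infty\le C_1\varepsilon$ at all later steps.

For $w$ in this $L^\infty$-ball, (4.3) gives the slip
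$$\pi(w)=\max\big\{\pi^{k-1},\ 1+\tfrac12\chi_n(w_T-5)\big\}.$$
In particular $1\le\pi(w)\le1+C_1\varepsilon/2$, with no accumulation over the steps. The map
$$w\mapsto w^\circ+\varepsilon\,\mathcal S\big(\Sigma^\circ-\chi_n\Sigma(w,\pi(w))\big),$$
with $w^\circ$ and $\Sigma^\circ$ taken at time $k\tau_n$, is a contraction of the ball into itself. Its fixed point has $w_N>0$ and satisfies the optimality conditions of (4.1). It therefore equals $w^k$.

The argument of $\mathcal S$ is $(1-\chi_n)(3,4)+O(\varepsilon)$. By Lemma 3, for $n\ge n(\varepsilon)$,
$$w^k=(3,5)+\tfrac\varepsilon2v+O(\varepsilon^2),\qquad\pi^k=1+\chi_n\big(\tfrac\varepsilon4v_T+O(\varepsilon^2)\big).\tag{6.1}$$
On the intact set $\{\chi_n=1\}$ this gives
$$g(w^k,\pi^k)-a=\tfrac\varepsilon2(3v_N+2v_T)+O(\varepsilon^2)<0,$$
once $\varepsilon$ is fixed sufficiently small. So no further bond breaks, and the induction is complete. On intact bonds, equality in (4.2) occurs only on null sets, which proves (i). Assertion (ii) follows from (6.1).

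**The limit.** Any limit has $\bar\zeta(t)=1$ for $t<1/3$ and $\bar\zeta(t)=1/2$ for $t>1/3$. Moreover, $[u(t)]_T\le5$ for $t<1/3$, while $[u(t)]_T\ge5+\varepsilon/4$ for $t>1/3$, by (6.1).

Suppose that $(u,\bar\zeta,\pi)$ is an ordinary local solution. Apply (3.2) with $t_1<1/3<t_2$ and $t_1\notin J$. Since $\bar\zeta(t_2)>0$ everywhere, (b) gives $g_2\le a$ a.e. on $\Gamma$. All terms on the left of (3.2) are therefore nonnegative, and
$$\tfrac12\|u(t_2)-u(t_1)\|^2\le C\int_{t_1}^{t_2}\|\dot f\|_{V^*}\,dt .$$
Letting $t_1,t_2\to1/3$ contradicts the jump of $[u]_T$. $\square$

**Remark (Scope).** The example shows that $\mathcal A$ in Proposition 4 cannot be replaced by all of $C(\Gamma)$, and that the fibres in Proposition 3 cannot be dropped. It does not exclude that ordinary local solutions exist for every constant toughness and could be reached by another method; we leave this open. We make no claim about the maximum-dissipation principle across jumps, or about the collocation boundary elements used in [12].

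## References

[1] F. Cagnetti, R. Toader, Quasistatic crack evolution for a cohesive zone model with different response to loading and unloading: a Young measures approach, *ESAIM Control Optim. Calc. Var.* 17 (2011).

[2] V. Crismale, G. Lazzaroni, G. Orlando, Cohesive fracture with irreversibility: quasistatic evolution for a model subject to fatigue, *Math. Models Methods Appl. Sci.* 28 (2018); arXiv:1802.04098.

[3] A. Fiaschi, A Young measures approach to quasistatic evolution for a class of material models with nonconvex elastic energies, *ESAIM Control Optim. Calc. Var.* 15 (2009).

[4] P. Gurevich, S. Tikhomirov, Spatially discrete reaction-diffusion equations with discontinuous hysteresis, arXiv:1504.02385.

[5] R. Herzog, C. Meyer, G. Wachsmuth, Integrability of displacement and stresses in linear and nonlinear elasticity with mixed boundary conditions, *J. Math. Anal. Appl.* 382 (2011), 802–813.

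[6] A. Mielke, T. Roubíček, *Rate-Independent Systems: Theory and Application*, Springer, 2015.

[7] M. D. P. Monteiro Marques, *Differential Inclusions in Nonsmooth Mechanical Problems*, Birkhäuser, 1993.

[8] C. G. Panagiotopoulos, V. Mantič, T. Roubíček, Two adhesive-contact models for quasistatic mixed-mode delamination problems, arXiv:1511.08873.

[9] T. Roubíček, Maximally-dissipative local solutions to rate-independent systems and application to damage and delamination problems, *Nonlinear Anal.* 113 (2015).

[10] T. Roubíček, M. Kružík, J. Zeman, Delamination and adhesive contact models and their mathematical analysis and numerical treatment, in *Mathematical Methods and Models in Composites* (V. Mantič, ed.), Imperial College Press, 2014.

[11] T. Roubíček, V. Mantič, C. G. Panagiotopoulos, A quasistatic mixed-mode delamination model, *Discrete Contin. Dyn. Syst. Ser. S* 6 (2013), 591–610.

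[12] T. Roubíček, C. G. Panagiotopoulos, V. Mantič, Local-solution approach to quasistatic rate-independent mixed-mode delamination, *Math. Models Methods Appl. Sci.* 25 (2015), 1337–1364; arXiv:1412.8593.

[13] R. Toader, C. Zanini, An artificial viscosity approach to quasistatic crack growth, *Boll. Unione Mat. Ital.* (9) 2 (2009).

[14] R. Vodička, V. Mantič, T. Roubíček, Energetic versus maximally-dissipative local solutions of a quasi-static rate-independent mixed-mode delamination model, *Meccanica* 49 (2014).
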